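\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbf E}
\newcommand{\bH}{\mathbf H}
\newcommand{\bF}{\mathbf F}
\newcommand{\bK}{\mathbf K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\adj}{adj}

\title{\bf Uniqueness and Lipschitz stability for the three-dimensional magnetotelluric inverse problem with piecewise constant conductivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the three-dimensional inverse problem of magnetotellurics, whose data are the $2\times2$ impedance tensors generated by two plane wave polarizations. We prove that these data, on any open piece of the surface and any band of frequencies, determine every buried piecewise constant conductivity with horizontal and vertical interfaces, together with the interfaces and the layered background. On a given admissible partition with $n$ unknown values, almost any $2n+1$ pairs of station and frequency give Lipschitz stability.
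\end{abstract}

\section{Introduction}\label{sec1}

The magnetotelluric (MT) method seeks the electrical conductivity $\sigma$ of the Earth from natural electromagnetic fields recorded at its surface. Let the half space $\Omega=\{x_3>0\}$ represent the Earth, and let $\{x_3<0\}$ be the insulating air. At the frequency $\omega>0$, with constant magnetic permeability $\mu$ and with displacement currents neglected, the fields satisfy
\begin{equation}\label{maxwell}
\curl E=-sH,\qquad \curl H=\sigma E\qquad\text{in }\Omega,\qquad s=i\omega\mu,
\end{equation}
while $H$ is curl free and divergence free in the air. The source is remote and acts as a uniform horizontal magnetic field of unknown strength and direction. What can be measured is therefore the matrix $Z$, called the \textit{impedance tensor}, which relates the horizontal components of the two fields at a point of the surface:
\begin{equation}\label{imp}
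\begin{pmatrix}E_1\\E_2\end{pmatrix}=Z(x',s)\begin{pmatrix}H_1\\H_2\end{pmatrix}\qquad\text{at }(x',0).
\end{equation}
The inverse problem is to find $\sigma$ from $Z$. The data and the unknown both depend on three variables, so the problem is formally determined.

The method goes back to Tikhonov \cite{T1} and Cagniard \cite{Ca}. Uniqueness for a conductivity depending on depth only was proved by Tikhonov \cite{T2}; see also Bailey \cite{Ba} for a spherically layered Earth. For conductivities depending on two variables, uniqueness theorems are due to Weidelt \cite{W} and, in a piecewise analytic class, to Gusarov \cite{G}. An account of these results is given by Berdichevsky and Dmitriev \cite{BD}. In three dimensions the question has remained open, see for instance \cite{J}, although three-dimensional inversion on grids of rectangular blocks has long been standard practice \cite{MM,EK}.

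The three-dimensional theorems known to us use much richer data. Ola, P\"aiv\"arinta and Somersalo \cite{OPS} and, in the MT context, Assylbekov and de Hoop \cite{AdH} recover smooth coefficients from the impedance \emph{map}, an operator acting on arbitrary tangential boundary fields. The tensor in \eqref{imp} involves only two fields at each frequency, and records only their ratio. For the related geomagnetic $Q$-response, the three-dimensional question is left open in \cite{HRT}.

We prove that $Z$ determines every piecewise constant conductivity whose interfaces are horizontal or vertical and whose laterally varying part is bounded and buried. This class contains all buried block models. The interfaces, their number and the layered background are unknown, and there is no smallness, monotonicity or genericity assumption. The same holds on other partitions, such as a given Voronoi partition. When the partition is known we also obtain Lipschitz stability from finitely many soundings. Estimates of this kind originate in the work of Alessandrini and Vessella \cite{AV} on the Dirichlet-to-Neumann map.

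The proof has three parts. First we pass from the impedance to the fields. The idea of synthesizing the magnetic field from the impedance is due to Dmitriev and his coauthors \cite{DK,BD}; we prove the required uniqueness by an energy identity for large real $s$. Next we continue the fields up to an edge of the region where two conductivities differ, and show that the transverse magnetic field vanishes along this edge. Finally we let $s\to0$. In this limit the magnetic field becomes uniform, and the two polarizations cannot both be parallel to the edge.

The second part belongs to the theory of corner scattering, and we borrow from Bl\aa sten, P\"aiv\"arinta and Sylvester \cite{BPS} the use of exponential test functions in a corner. The closest earlier result is that of Bl\aa sten and Liu \cite{BL}. They recover a piecewise constant coefficient of the Helmholtz equation cell by cell, at frequencies so low that the total field has no zeros, and we follow this strategy. Corners for Maxwell's equations are treated in \cite{LX,BLX}, and two-dimensional reductions in \cite{HLZ,CDL}. These results do not apply here. In particular, the theorem of \cite{BLX} says that a nonradiating source which is H\"older continuous at a vertex must vanish there. Our source is a multiple of $E$, which may be unbounded where several cells meet, and which may also vanish there. We first rule out the singular terms of $E$, and then go one order further in order to reach $H$.

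The paper is organized as follows. Section \ref{sec2} contains the assumptions and the main results, Theorems \ref{uniq} and \ref{lip}. In Section \ref{sec3} we derive them from some properties of the MT fields, a unique continuation result (Proposition \ref{ucp}) and an asymptotic analysis at edges (Theorem \ref{edge}). These intermediate statements are proved in Section \ref{sec4}.

\section{Main Result}\label{sec2}

\subsection{Notation and definitions}

We write $x=(x',x_3)$, and $V_T=(V_1,V_2)$ for the horizontal part of a vector $V$. The dot product is bilinear, and $J(a,b)=(-b,a)$ is the rotation by a right angle. We set $\rho=1/\sigma$. The parameter $s$ ranges over $\mathbb S=\mathbb C\setminus(-\infty,0]$, the physical values being $s=i\omega\mu$.

\begin{definition}
A function $\sigma:\Omega\to(0,\infty)$ is a \emph{polyhedral conductivity} if
\begin{enumerate}[(a)]
\item there are finitely many planes such that $\sigma$ is constant on each component of their complement in $\Omega$;
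\item outside a compact subset of $\Omega$, $\sigma$ agrees with a function $\sigma_b(x_3)$, called its \emph{background}.
\end{enumerate}
It is \emph{prismatic} if each of the planes can be taken horizontal or vertical.
\end{definition}

Such a conductivity is constant in a slab $0<x_3<d$, for some $d>0$ which we do not assume known. We introduce the Hilbert space
\[
\mathcal H=\{V\in L^2(\R^3;\mathbb C^3)\;:\;\curl V\in L^2,\ \curl V=0\text{ for }x_3<0\}
\]
and the form
\[
a_\sigma(V,V')=\int_\Omega\rho\curl V\cdot\curl V'+s\int_{\R^3}V\cdot V'.
\]
If $\vartheta=-\frac12\arg s$, then $\operatorname{Re}\,e^{i\vartheta}a_\sigma(V,\overline V)$ is coercive on $\mathcal H$. The problems below are therefore uniquely solvable by the Lax--Milgram lemma.

\begin{definition}
Let $u\in H^1(0,\infty)$ solve $(\rho_bu')'=su$ with $u(0)=1$, and set $u=1$ for $x_3<0$. For a polarization $p\in\{e_1,e_2\}$ let $H_b=u(x_3)p$. The \emph{MT fields} are $H=H_b+H^a$ in $\R^3$ and $E=\rho\curl H$ in $\Omega$, where $H^a\in\mathcal H$ solves
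\begin{equation}\label{weak}
a_\sigma(H^a,V)=-\int_\Omega(\rho-\rho_b)\curl H_b\cdot\curl V\qquad\text{for every }V\in\mathcal H.
\end{equation}
\end{definition}

These fields satisfy \eqref{maxwell}. Taking gradients as test functions gives $\dv H^a=0$ in $\R^3$. Hence $H^a\in H^1(\R^3)$ and $\|\nabla H^a\|_{L^2}=\|\curl H^a\|_{L^2}$.

\begin{definition}
Let $\bE(x',s)$ and $\bH(x',s)$ be the $2\times2$ matrices whose columns are $E_T(x',0^+)$ and $H_T(x',0)$ for $p=e_1,e_2$. The \emph{impedance tensor} is $Z=\bE\bH^{-1}$, defined wherever $\det\bH\ne0$.
\end{definition}

We shall see that these traces are real analytic in $x'$, and that $Z(x',\cdot)$ is meromorphic in $\mathbb S$ for every $x'$.

\subsection{Assumptions}

\subsubsection{Assumptions about the partition}

Let $\mathcal D=\{D_1,\dots,D_N\}$ be a family of pairwise disjoint, bounded, open convex polyhedra with closures in $\Omega$, which we call \emph{cells}. We say that a segment is \emph{crowded} if it lies in the closures of two distinct cells, and these two cells fit into one dihedral wedge of opening less than $\pi$ whose edge contains the segment. The family $\mathcal D$ is \emph{admissible} if no three non-coplanar crowded segments have a common endpoint.

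\begin{remark}\label{examples}
A crowded segment lies on an edge of both cells, and their dihedral angles along it add up to less than $\pi$. Hence the following families are admissible.
\begin{enumerate}[(i)]
\item The cells into which a rectangular box with vertical sides is cut by finitely many horizontal and vertical planes. Indeed, a non-vertical line lies in at most one horizontal and one vertical plane, so the dihedral angles along it are right angles. Thus all crowded segments are vertical.
\item Any family whose dihedral angles are all at least $\pi/2$, such as an octree mesh.
\item Cells taken from a tessellation in which exactly three convex cells surround each edge, such as the Voronoi tessellation of points in general position. Any two of the three angles add up to more than $\pi$.
\end{enumerate}
\end{remark}

\subsubsection{A-priori information on the conductivity}

A polyhedral conductivity is \emph{subordinate} to $\mathcal D$ if it is constant on each cell and equals its background outside the cells. By Remark \ref{examples}(i), any two prismatic conductivities are subordinate to a common admissible family. Superscripts $(1)$ and $(2)$ will distinguish the objects associated with two conductivities.

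\begin{theorem}\label{uniq}
Let $\sigma^{(1)},\sigma^{(2)}$ be two prismatic conductivities or, more generally, two polyhedral conductivities subordinate to a common admissible family. Let $\Sigma\subset\R^2$ be open and non-empty, and let $\mathcal I\subset(0,\infty)$ have an accumulation point in $(0,\infty)$. If
\[
Z^{(1)}(x',i\omega\mu)=Z^{(2)}(x',i\omega\mu)
\]
at all $(x',\omega)\in\Sigma\times\mathcal I$ where both sides are defined, then $\sigma^{(1)}=\sigma^{(2)}$ almost everywhere.
\end{theorem}

For the stability estimate we fix an admissible family $\mathcal D$ and a division of $\Omega$ into $L$ horizontal layers, the last one unbounded. Put $n=N+L$. For $\gamma\in(0,\infty)^n$ let $\sigma_\gamma$ equal $\gamma_j$ on $D_j$, and $\gamma_{N+l}$ on the part of the $l$-th layer outside the cells. Let $Z_\gamma$ be its impedance tensor.

\begin{theorem}\label{lip}
For almost every choice of $2n+1$ pairs $(x'_m,\omega_m)\in\R^2\times(0,\infty)$ the following holds. For every $\Lambda>1$ there is $C>0$ such that
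\begin{equation}\label{lipest}
\|\sigma_\gamma-\sigma_{\gamma'}\|_{L^\infty(\Omega)}\le C\max_{m}\big|Z_\gamma(x_m',i\omega_m\mu)-Z_{\gamma'}(x_m',i\omega_m\mu)\big|
\end{equation}
for all $\gamma,\gamma'\in[\Lambda^{-1},\Lambda]^n$. The maximum is over those $m$ for which both tensors are defined, and there is always at least one such $m$.
\end{theorem}

In particular, the stations may be chosen in any open set and the frequencies in any interval.

\begin{remark}
We do not treat anomalies which reach the surface, curved interfaces, or arbitrary tetrahedral meshes. On such meshes several cells may share a narrow wedge and their contributions may cancel to leading order; compare the split corners of \cite{RX}. The constant in \eqref{lipest} depends on the partition, on $\Lambda$ and on the chosen pairs. It is obtained by compactness and is not explicit.
\end{remark}

\section{Proof of the main result}\label{sec3}

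Although the data are given for imaginary $s$, most of the argument takes place for real $s>0$, where all fields are real. Large values of $s$ are used at the surface and small values at an edge.

\subsection{The magnetotelluric fields}

\subsubsection{The layered background}

Let $\zeta(s)=-\rho_bu'(0^+)$. Then $\rho_b\curl H_b$ has horizontal trace $-\zeta Jp_T$ on the surface. Testing the equation for $u^{(1)}$ with $u^{(2)}$, and conversely, we obtain
\begin{equation}\label{1d}
\zeta^{(1)}-\zeta^{(2)}=\int_0^\infty\big(\rho_b^{(1)}-\rho_b^{(2)}\big)\,{u^{(1)}}'\,{u^{(2)}}'\,dt .
\end{equation}
The second part of the next statement is a form of Tikhonov's theorem \cite{T2}.

\begin{proposition}\label{layer}
There are $c,C>0$, depending on $\sigma_b$, such that $c\sqrt s\le\zeta\le C\sqrt s$ and $|u'|\le C\sqrt s$ for all $s>0$. Moreover, given two backgrounds, if $\kappa$ is a real step function with finitely many jumps and $\int_0^\infty\kappa\,{u^{(1)}}'{u^{(2)}}'\,dt=0$ for all large $s$, then $\kappa=0$.
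\end{proposition}

Choosing $V=H^a$ in \eqref{weak}, we deduce that
\begin{equation}\label{energy}
\|\curl H^a\|_{L^2}+\sqrt s\,\|H^a\|_{L^2}\le C\sqrt s\qquad\text{for all }s>0.
\end{equation}
Since $\|H^a\|_{L^6}\le C\|\curl H^a\|_{L^2}$, for every bounded open set $Q\subset\Omega$ we have
\begin{equation}\label{low}
\|H-p\|_{L^2(Q)}+\|E\|_{L^2(Q)}\longrightarrow0\qquad\text{as }s\to0^+.
\end{equation}

\subsubsection{Traces on the surface}

The coercivity of $a_\sigma$ persists when the finitely many values of $\sigma$ are moved slightly into the complex plane. Hence $u$, $\zeta$ and $H^a$ depend holomorphically on $s\in\mathbb S$ and on these values. Such complex values are allowed in the next statement.

\begin{proposition}\label{surface}
Let $\sigma=\sigma_0$ be constant for $0<x_3<d$. Let $V\in\mathcal H$ be divergence free, and assume that $a_\sigma(V,V')=0$ for all $V'\in\mathcal H$ vanishing for $x_3>d$. Then $V$ is smooth in $0\le x_3<d$, and for every multi-index $\beta$
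\begin{equation}\label{analytic}
\|\partial_{x'}^\beta V(\cdot,0)\|_{L^2(\R^2)}+\|\partial_{x'}^\beta\curl V(\cdot,0^+)\|_{L^2(\R^2)}\le C^{|\beta|+1}|\beta|!\,\|V\|_{L^2(\R^3)},
\end{equation}
with $C$ locally uniform in $(s,\sigma_0)$. For fixed $\sigma_0>0$ and real $s\ge1$, the left-hand side is at most $C_\beta s^{-1}\|V\|_{L^2(\R^3)}$.
\end{proposition}

This applies to $V=H^a$. Let us write
\[
\bH=I+\bH^a,\qquad \bE=-\zeta J+\bE^a .
\]
In each Sobolev space $H^k(\R^2)$ the matrices $\bH^a,\bE^a$ are locally bounded, and therefore holomorphic, functions of $s$ and of the values of $\sigma$. They are real analytic in $x'$ and tend to zero as $|x'|\to\infty$. By Cauchy's estimates the same is true of their derivatives with respect to the values of $\sigma$.

By \eqref{energy}, $|\bH^a|+|\bE^a|\le C/s$ on $\R^2$ for real $s\ge1$. Thus there is $s_0$ such that, for $s\ge s_0$, the tensor $Z(\cdot,s)$ is defined and real analytic on the whole plane, and
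\begin{equation}\label{large}
JZ(x',s)\xi\cdot\xi\ge\frac\zeta2|\xi|^2\quad(x',\xi\in\R^2),\qquad\lim_{|x'|\to\infty}Z(x',s)=-\zeta J .
\end{equation}
In particular $\det\bH(x',\cdot)\not\equiv0$, and $Z(x',\cdot)$ is meromorphic in $\mathbb S$.

\subsection{Unique continuation}

We treat differences and derivatives of the fields at the same time. Let $\sigma^{(1)},\sigma^{(2)}$ be polyhedral conductivities, and let $q$ be a bounded real function with compact support in $\Omega$. For each polarization define $K\in\mathcal H$ and $F$ by
\begin{equation}\label{KF}
\begin{gathered}
a_{\sigma^{(1)}}(K,V)=\int_\Omega q\rho^{(1)}E^{(2)}\cdot\curl V\qquad\text{for every }V\in\mathcal H,\\
F=\rho^{(1)}\big(\curl K-qE^{(2)}\big).
\end{gathered}
\end{equation}
Then $\dv K=0$ in $\R^3$ and
\begin{equation}\label{system}
\curl F=-sK,\qquad\curl K=\sigma^{(1)}F+qE^{(2)}\qquad\text{in }\Omega.
\end{equation}
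Two cases matter.
\begin{enumerate}[(A)]
\item If the backgrounds agree and $q=\sigma^{(1)}-\sigma^{(2)}$, subtracting the equations \eqref{weak} shows that $F=E^{(1)}-E^{(2)}$ and $K=H^{(1)}-H^{(2)}$.
\item If $\sigma^{(1)}=\sigma^{(2)}=\sigma$, then $F$ and $K$ are the derivatives of $E$ and $H$ with respect to $\sigma$ in the direction $q$.
\end{enumerate}
Proposition \ref{surface} applies to $K$. We form the matrices $\bF,\bK$ from the traces of $F_T,K_T$, as we did for $\bE,\bH$.

\begin{proposition}\label{ucp}
Assume that
\begin{equation}\label{same}
\bF=Z^{(2)}\bK\quad\text{on }\R^2,\qquad\text{for all large real }s.
\end{equation}
Then, for every $s>0$ and both polarizations, $F=K=0$ in the component of $\Omega\setminus\operatorname{supp}q$ adjacent to the surface.
\end{proposition}

\subsection{Asymptotics at edges}

The next statement is local. It uses positively oriented Cartesian coordinates $(y,z)\in\R^2\times\R$, in which the edge is the $z$-axis. We write $y=r(\cos\theta,\sin\theta)$, and split vectors as $V=(V_\perp,V_z)$. Let $B_R$ be the disc $r<R$, and put
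\[
Q=B_R\times(-R,R),\qquad W=\{(y,z)\in Q\;:\;|\theta|<\alpha/2\},\qquad0<\alpha<\pi .
\]

\begin{theorem}\label{edge}
Let $\sigma=\sigma(\theta)$ be positive, piecewise constant, and constant in $W$. Let $s>0$, $a>0$ and $b\in\R\setminus\{0\}$. Let $E,H,F,K\in L^2(Q;\R^3)$ satisfy in $Q$
\begin{align*}
\curl E&=-sH,&\curl H&=\sigma E,\\
\curl F&=-sK,&\curl K&=aF+b\chi_WE,
\end{align*}
and assume that $F=K=0$ outside $W$. Then, for every constant vector $p\in\R^3$,
\begin{equation}\label{edgeest}
|p_\perp|\le C\big(\|H-p\|_{L^2(Q)}+\|E\|_{L^2(Q)}+s\|H\|_{L^2(Q)}\big),
\end{equation}
where $C$ depends on $R$ and $\sup\sigma$ only.
\end{theorem}

The estimate will follow from the fact that $H_\perp$ vanishes on the edge. It leads to the statement on which both main theorems rest.

\begin{proposition}\label{key}
Let $\sigma^{(1)},\sigma^{(2)}$ be subordinate to an admissible family $\mathcal D$, and let $q=\sum_jq_j\chi_{D_j}$ with $q_j\in\R$. If \eqref{same} holds, then $q=0$.
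\end{proposition}

\begin{proof}
Suppose that $q\neq0$. Let $S$ be the union of the closed cells on which $q\ne0$, and let $v$ be a vertex of the convex hull of $S$. Then $v$ is a vertex of each cell of $S$ which contains it. Let $\mathcal C$ be the convex hull of the tangent cones of these cells at $v$. It is a closed polyhedral cone with apex $v$ and non-empty interior, and it contains no line.

Let $U\subset\Omega$ be a small ball centred at $v$, so that $S\cap U\subset\mathcal C$. The set $U\setminus\mathcal C$ is connected, and it meets the connected set $\Omega\setminus\operatorname{conv}S$. By Proposition \ref{ucp}, $F=K=0$ in $U\setminus\mathcal C$ for every $s>0$.

The cone $\mathcal C$ has three non-coplanar edges. Along each of them it lies in a wedge of opening less than $\pi$, and each of them begins with an edge of a cell of $S$. If it begins with an edge of two such cells, its initial segment is crowded. Since $\mathcal D$ is admissible, some edge $\ell$ of $\mathcal C$ meets exactly one cell $D_j$ of $S$ near $v$, apart from the point $v$ itself.

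Choose a point of $\ell$, close to $v$ and different from it, which lies on none of the planes of $\sigma^{(2)}$ except those containing $\ell$. Take a small cylinder $Q\subset U$ centred at this point, with axis $\ell$. In $Q$ the conductivity $\sigma^{(2)}$ depends on $\theta$ only, and $S$ coincides with the closure of the wedge $W=D_j\cap Q$, whose opening is less than $\pi$. The set $Q\setminus\overline W$ is connected, avoids $S$ and meets $U\setminus\mathcal C$. Hence $F=K=0$ there.

By \eqref{system}, Theorem \ref{edge} applies to $E^{(2)},H^{(2)},F,K$, with $a=\sigma^{(1)}|_{D_j}$ and $b=q_j$, for every $s>0$. Letting $s\to0^+$ in \eqref{edgeest} and using \eqref{low}, we find $p_\perp=0$ for both polarizations. So $e_1$ and $e_2$ are both parallel to $\ell$, which is impossible.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{uniq}]
For $x'\in\Sigma$ the meromorphic functions $Z^{(1)}(x',\cdot)$ and $Z^{(2)}(x',\cdot)$ agree on a set with an accumulation point in $\mathbb S$, so they coincide. For large real $s$, analyticity in $x'$ then gives $Z^{(1)}=Z^{(2)}$ on $\R^2$.

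Letting $|x'|\to\infty$ in \eqref{large}, we get $\zeta^{(1)}=\zeta^{(2)}$ for large $s$. By \eqref{1d} and Proposition \ref{layer} the backgrounds agree. We are therefore in case (A), with $q=\sigma^{(1)}-\sigma^{(2)}$ supported in the cells, and
\[
\bF-Z^{(2)}\bK=\bE^{(1)}-Z^{(2)}\bH^{(1)}=\big(Z^{(1)}-Z^{(2)}\big)\bH^{(1)}=0 .
\]
Proposition \ref{key} gives $q=0$.
\end{proof}

\subsection{Lipschitz stability}

We combine a compactness argument, in the spirit of \cite{BV,Bo}, with the dimension count of Sontag \cite{So}.

\begin{proof}[Proof of Theorem \ref{lip}]
Consider the $2n$-dimensional manifold
\[
\mathcal T=\{(\gamma,t,h)\in(0,\infty)^n\times\R\times S^{n-1}\;:\;\gamma+th\in(0,\infty)^n\}.
\]
Put $\Delta_\gamma=\det\bH_\gamma$ and $\gamma'=\gamma+th$. For $t\neq0$ define
\[
\Psi(\gamma,t,h;x',s)=\frac{\Delta_\gamma\Delta_{\gamma'}}{t}\Big(\Delta_\gamma\,\bE_{\gamma'}\adj\bH_{\gamma'}-\Delta_{\gamma'}\,\bE_\gamma\adj\bH_\gamma\Big).
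\]
This function extends smoothly to $t=0$. It is holomorphic in $s$ and real analytic in $x'$. At a point where $\Psi\ne0$ both impedances are defined. Wherever they are defined,
\begin{equation}\label{psi}
t\,\Psi=\Delta_\gamma^2\Delta_{\gamma'}^2\,(Z_{\gamma'}-Z_\gamma).
\end{equation}

We claim that $\Psi$ does not vanish identically in $(x',s)$ at any point of $\mathcal T$. For $t\ne0$ this follows from Theorem \ref{uniq}. Suppose that it vanishes identically for $t=0$, and denote by a dot the derivative with respect to $\gamma$ in the direction $h$. Then $\dot Z=0$ on $\R^2$ for large real $s$. Letting $|x'|\to\infty$ gives $\dot\zeta=0$, while by \eqref{1d}
\[
\dot\zeta=\int_0^\infty\dot\rho_b\,(u')^2 .
\]
Proposition \ref{layer} yields $\dot\rho_b=0$, that is, $h_{N+1}=\dots=h_n=0$. We are now in case (B), with $q=\sum_{j\le N}h_j\chi_{D_j}$, and $\bF-Z\bK=\dot Z\bH=0$. Proposition \ref{key} gives $h=0$, a contradiction. The claim is proved.

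Set $s=i\omega\mu$ and regard $\Psi$ as a function on $\mathcal T\times M$, where $M=\R^2\times(0,\infty)$. It cannot vanish to infinite order in $(x',\omega)$ at any point. Otherwise, analyticity first in $s$ and then in $x'$ would contradict the claim.

Let $\mathcal F$ be the countable family of all $(x',\omega)$-derivatives, of order zero or more, of the real and imaginary parts of the entries of $\Psi$. At every zero of $\Psi$ some $f\in\mathcal F$ satisfies $f=0$ and $\nabla_{x',\omega}f\ne0$. Consider the set of points of $\mathcal T\times M^{2n+1}$ for which $\Psi$ vanishes at all $2n+1$ pairs. By the implicit function theorem it is covered by countably many smooth submanifolds of codimension $2n+1$. Since $\dim\mathcal T=2n$, these have dimension less than that of $M^{2n+1}$. Their projections to $M^{2n+1}$ therefore have measure zero.

Fix pairs $(x'_m,\omega_m)$ outside this null set. The continuous function $\max_m|\Psi(\,\cdot\,;x_m',i\omega_m\mu)|$ is positive on $\mathcal T$. Hence it has a positive lower bound on the compact set where $\gamma,\gamma'\in[\Lambda^{-1},\Lambda]^n$. On this set the determinants at the chosen pairs are bounded. Since $\|\sigma_\gamma-\sigma_{\gamma'}\|_{L^\infty}\le|t|$, the estimate \eqref{lipest} follows from \eqref{psi}.
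\end{proof}

\section{Proofs of Theorem \ref{edge} and Propositions \ref{layer}, \ref{surface}, \ref{ucp}}\label{sec4}

\subsection{Asymptotic estimates}

For a function $f$ on a disc in the plane we write $f=O_2(r^\beta)$ if $\|f\|_{L^2(B_r)}\le Cr^{1+\beta}$ for small $r$. In particular, every $f\in L^4$ is $O_2(r^{-1/2})$. We need the following special case of Kondratiev's expansion \cite{Ko}, and we include its short proof.

\begin{lemma}\label{expansion}
Let $\sigma=\sigma(\theta)$ be positive and piecewise constant. There is $\delta\in(0,\frac12)$, depending on $\sigma$ only, with the following property. If $P\in H^1(B_R)$ is real and $\dv(\sigma\nabla P)=\dv X$, where $|X|\le Cr^{1/2}$, then
\[
\nabla P=\sum_j\nabla\big(r^{\lambda_j}g_j(\theta)\big)+O_2(r^\delta).
\]
The sum is finite, the $\lambda_j\in(0,1]$ are distinct, and $g_j$ is a real $2\pi$-periodic solution of $-(\sigma g_j')'=\lambda_j^2\sigma g_j$.
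\end{lemma}

\begin{proof}
Let $(\psi_k)$ be an orthonormal basis of $L^2(S^1,\sigma\,d\theta)$ with $-(\sigma\psi_k')'=\nu_k^2\sigma\psi_k$, where $0=\nu_0<\nu_1\le\cdots\to\infty$. Choose $\delta\in(0,\frac12)$ so that no $\nu_k$ lies in $(1,1+\delta]$, and put $\nu=1+\delta$.

Extend $X$ by zero. In the variable $t=\log r$ the equation reads
\[
\sigma\partial_t^2P+\partial_\theta(\sigma\partial_\theta P)=\partial_t(rX_r)+\partial_\theta(rX_\theta),
\]
and $e^{-\nu t}rX\in L^2(\R\times S^1)$. We look for a solution of the form $\widetilde P=e^{\nu t}P_0$. After a Fourier transform in $t$ and an expansion in the $\psi_k$, the operator acting on $P_0$ is multiplication by $(\nu+i\xi)^2-\nu_k^2$. The modulus of this factor is at least $c(1+\xi^2+\nu_k^2)$. Hence there is a solution $P_0\in H^1(\R\times S^1)$, and then $\nabla\widetilde P=O_2(r^\delta)$.

The function $P-\widetilde P$ has finite energy and solves the homogeneous equation for $0<r<R$. Therefore it equals $\sum_kc_kr^{\nu_k}\psi_k$. The gradients of these terms are orthogonal in $L^2(B_r,\sigma\,dy)$, so the terms with $\nu_k>\nu$ contribute $O_2(r^\delta)$ to the gradient. It remains to group the other terms according to the value of $\nu_k$.
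\end{proof}

\begin{proof}[Proof of Theorem \ref{edge}]
\textit{Step 1: reduction to the plane.}
For a real $\varphi\in C_c^\infty(-R,R)$ put $V^\varphi(y)=\int V(y,z)\varphi(z)\,dz$. Until the last step, every field stands for its average against an arbitrary $\varphi$, and constants may depend on $\varphi$ and $s$. Since $(\partial_zV)^\varphi=-V^{\varphi'}$, whatever we prove for the averages of a field also holds for the averages of its $z$-derivatives.

Let $G=aF+b\chi_WE$ and $\rot V_\perp=\partial_1V_2-\partial_2V_1$. We have
\[
(\curl V)_\perp=J(\partial_zV_\perp-\nabla V_z),\qquad(\curl V)_z=\rot V_\perp .
\]
The fields $H$, $K$, $\sigma E$ and $G$ are curls, and so are divergence free. As the coefficients do not depend on $z$, we obtain in $B_R$
\begin{align}
\rot E_\perp&=-sH_z,&\dv(\sigma E_\perp)&=-\sigma\partial_zE_z,&\nabla E_z&=\partial_zE_\perp-sJH_\perp,\label{eE}\\
\rot H_\perp&=\sigma E_z,&\dv H_\perp&=-\partial_zH_z,&\nabla H_z&=\partial_zH_\perp+\sigma JE_\perp,\label{eH}\\
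\rot F_\perp&=-sK_z,&\dv G_\perp&=-\partial_zG_z,&\nabla F_z&=\partial_zF_\perp-sJK_\perp,\label{eF}\\
\rot K_\perp&=G_z,&\dv K_\perp&=-\partial_zK_z,&\nabla K_z&=\partial_zK_\perp+JG_\perp.\label{eK}
\end{align}
By the last column, $E_z,H_z,F_z,K_z\in H^1(B_R)\subset L^4(B_R)$. By the first two columns and elliptic regularity, $H_\perp,K_\perp\in W^{1,4}_{loc}\subset C^{1/2}_{loc}$. Since $K$ vanishes outside the wedge, $K_\perp=O(r^{1/2})$.

\medskip
\textit{Step 2: exponential test functions.}
Let $w=y_1+iy_2$, and let $\eta\in C_c^\infty(B_{R/2})$ equal $1$ near the origin. For $\tau\to+\infty$ we consider
\[
\la f\ra=\int_{|\theta|<\alpha/2}\eta\,f\,e^{-\tau w}\,dy ,
\]
and we write $\approx$ for equality up to terms exponentially small in $\tau$. In the sector, $y_1\ge r\cos(\alpha/2)$. Hence, for $\beta>-1$,
\begin{gather}
f=O_2(r^\beta)\quad\Longrightarrow\quad\la f\ra=O(\tau^{-2-\beta}),\label{size}\\
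\la r^\beta e^{im\theta}\ra\approx\Gamma(\beta+2)\,\tau^{-2-\beta}\int_{-\alpha/2}^{\alpha/2}e^{i(m-\beta-2)\theta}\,d\theta.\label{gamma}
\end{gather}
Put $V_+=V_1+iV_2$. All terms in \eqref{eF} and \eqref{eK} are supported in the closed sector. Testing these equations with $\eta e^{-\tau w}$ therefore replaces $\dv V_\perp$ by $\tau\la V_+\ra$, $\rot V_\perp$ by $-i\tau\la V_+\ra$, and $\partial_1V_z$ by $\tau\la V_z\ra$. We find
\begin{align}
\tau\la F_+\ra&\approx-is\la K_z\ra,&\tau\la G_+\ra&\approx-\la\partial_zG_z\ra,\label{r1}\\
-i\tau\la K_+\ra&\approx\la G_z\ra,&\tau\la K_+\ra&\approx-\la\partial_zK_z\ra,\label{r2}\\
\tau\la F_z\ra&\approx\la\partial_zF_1+sK_2\ra,&\tau\la K_z\ra&\approx\la\partial_zK_1-G_2\ra.\label{r3}
\end{align}
Since $K_z,\partial_zG_z\in L^4$, it follows from \eqref{r1} and \eqref{size} that $\la F_+\ra$ and $\la G_+\ra$ are $O(\tau^{-5/2})$. As $b\ne0$, we conclude that
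\begin{equation}\label{plus}
\la F_+\ra=O(\tau^{-5/2}),\qquad\la E_+\ra=O(\tau^{-5/2}).
\end{equation}

\medskip
\textit{Step 3: the transverse electric field has no singular or constant term.}
The functions $H_z$ and $\sigma\partial_zE_z$ lie in $L^4$. Taking gradients of their logarithmic potentials and subtracting the values at the origin, we obtain vector fields $Y,X_0$, both $O(r^{1/2})$, with
\[
\rot Y=-sH_z,\qquad\dv X_0=-\sigma\partial_zE_z .
\]
By \eqref{eE}, $E_\perp=\nabla P+Y$ with $\dv(\sigma\nabla P)=\dv(X_0-\sigma Y)$. Lemma \ref{expansion} gives
\[
E_\perp=\sum_j\nabla(r^{\lambda_j}g_j)+O_2(r^\delta),\qquad0<\lambda_j\le1 .
\]
In the sector $\sigma$ is constant, so there $r^{\lambda_j}g_j=A_jw^{\lambda_j}+\overline{A_j}\,\overline w^{\lambda_j}$ for some $A_j\in\mathbb C$. Its gradient has $+$ component $2\lambda_j\overline{A_j}\,\overline w^{\lambda_j-1}$. By \eqref{size} and \eqref{gamma},
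\[
\la E_+\ra=2\sum_j\overline{A_j}\,\Gamma(\lambda_j+1)\sin(\lambda_j\alpha)\,\tau^{-1-\lambda_j}+O(\tau^{-2-\delta}).
\]
Here $0<\lambda_j\alpha<\pi$ and $1+\lambda_j\le2$. Comparison with \eqref{plus} shows that every $A_j$ is zero. Thus $g_j$ vanishes on an arc, and by uniqueness for its differential equation it vanishes identically. We have proved that
\begin{equation}\label{Esmall}
E_\perp=O_2(r^\delta),
\end{equation}
with $\delta$ independent of $\varphi$.

\medskip
\textit{Step 4: the transverse magnetic field vanishes on the edge.}
By \eqref{r2}, $\la G_z\ra\approx i\la\partial_zK_z\ra$. We use \eqref{r3}, with its second relation applied to the $z$-derivatives, and obtain
\begin{align*}
b\tau\la E_z\ra&=\tau\la G_z\ra-a\tau\la F_z\ra\\
&\approx i\la\partial_z^2K_1-\partial_zG_2\ra-a\la\partial_zF_1+sK_2\ra\\
&=i\la\partial_z^2K_1\ra-as\la K_2\ra-a\la\partial_zF_+\ra-ib\la\partial_zE_2\ra .
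\end{align*}
Note that $F$ enters only through $F_+$. The first two terms on the last line are $O(\tau^{-5/2})$, because $K_\perp=O(r^{1/2})$. The third is $O(\tau^{-5/2})$ by \eqref{plus}, and the fourth is $O(\tau^{-2-\delta})$ by \eqref{Esmall}. Hence
\begin{equation}\label{Ez}
\la E_z\ra=O(\tau^{-3-\delta}).
\end{equation}

On the other hand, \eqref{eE} and \eqref{Esmall} give $\nabla E_z=-sJH_\perp(0)+O_2(r^\delta)$. Poincar\'e's inequality on dyadic discs then yields a constant $e_0$ such that
\[
E_z=e_0+Aw+\overline A\,\overline w+O_2(r^{1+\delta}),\qquad\text{where}\quad Aw+\overline A\,\overline w=-sJH_\perp(0)\cdot y .
\]
By \eqref{size} and \eqref{gamma},
\[
\la E_z\ra=e_0\,\tau^{-2}\sin\alpha+2\big(A+\overline A\cos\alpha\big)\tau^{-3}\sin\alpha+O(\tau^{-3-\delta}).
\]
In view of \eqref{Ez}, $e_0=0$ and $A+\overline A\cos\alpha=0$. Since $|\cos\alpha|<1$, we get $A=0$. That is, $H_\perp^\varphi(0)=0$ for every $\varphi$.

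\medskip
\textit{Step 5: conclusion.}
Fix $\varphi$ with $\int\varphi=1$. Let $V=H_\perp^\varphi-p_\perp$, so that $V(0)=-p_\perp$. By \eqref{eH},
\[
\rot V=\sigma E_z^\varphi,\qquad\dv V=(H_z-p_z)^{\varphi'} .
\]
The last equations in \eqref{eE} and \eqref{eH} give
\[
\nabla E_z^\varphi=-E_\perp^{\varphi'}-sJH_\perp^\varphi,\qquad
\nabla(H_z-p_z)^{\varphi'}=-(H_\perp-p_\perp)^{\varphi''}+\sigma JE_\perp^{\varphi'} .
\]
Since $H^1(B_R)\subset L^4(B_R)$, the right-hand side of \eqref{edgeest} bounds $\|V\|_{L^2}$, $\|\rot V\|_{L^4}$ and $\|\dv V\|_{L^4}$. By the interior $W^{1,4}$ estimate it also bounds $|V(0)|$.
\end{proof}

\subsection{Estimates for the background and near the surface}

\begin{proof}[Proof of Proposition \ref{layer}]
The function $v=-\rho_bu'$ satisfies $v'=-su$ and $v''=s\sigma_bv$. In the last layer it is a non-zero multiple of $e^{-t\sqrt{s\sigma_b}}$. Thus $m=-v'/v$ solves $m'=m^2-s\sigma_b$, and equals $\sqrt{s\sigma_b}$ in the last layer. Integrating this equation towards $t=0$, we see that
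\[
\sqrt{s\min\sigma_b}\le m\le\sqrt{s\max\sigma_b}.
\]
Hence $\zeta=v(0)=s/m(0)$ and $0<v\le\zeta$. This gives the first assertion.

Suppose that $\kappa\ne0$. The step function $\kappa\sigma_b^{(1)}\sigma_b^{(2)}$ vanishes for $t<t_0$ and equals a non-zero constant on $(t_0,t_0+\varepsilon)$, for some $t_0\ge0$ and $\varepsilon>0$. We have $\kappa\,{u^{(1)}}'{u^{(2)}}'=\kappa\sigma_b^{(1)}\sigma_b^{(2)}v^{(1)}v^{(2)}$, and
\[
e^{-C\sqrt s(t-t_0)}\le\frac{v^{(1)}(t)\,v^{(2)}(t)}{v^{(1)}(t_0)\,v^{(2)}(t_0)}\le e^{-c\sqrt s(t-t_0)}\qquad\text{for }t\ge t_0.
\]
After division by $v^{(1)}(t_0)v^{(2)}(t_0)$, the integral over $(t_0,t_0+\varepsilon)$ has modulus at least $c/\sqrt s$. The integral over $(t_0+\varepsilon,\infty)$ is $O(e^{-c\varepsilon\sqrt s})$. Their sum cannot vanish for large $s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{surface}]
Let $\|\cdot\|_t$ denote the norm of $L^2(\{x_3<t\})$. For $0<t<t+\varepsilon\le d$ choose $\chi(x_3)$ equal to $1$ for $x_3\le t$ and to $0$ for $x_3\ge t+\varepsilon$, with $|\chi'|\le2/\varepsilon$. As $\chi$ is constant in the air, $\chi^2\overline V\in\mathcal H$. Using it as a test function, we obtain by coercivity
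\[
\|\chi\curl V\|_{L^2}+|s|^{1/2}\|\chi V\|_{L^2}\le C\varepsilon^{-1}\|V\|_{t+\varepsilon}.
\]
Here $C$ is locally uniform in $(s,\sigma_0)$, and independent of $s$ for real $s>0$. Since $\dv V=0$ and $\|\nabla(\chi V)\|^2=\|\curl(\chi V)\|^2+\|\dv(\chi V)\|^2$, it follows that
\[
\|\nabla V\|_t+|s|^{1/2}\|V\|_t\le C\varepsilon^{-1}\|V\|_{t+\varepsilon}.
\]
Horizontal difference quotients of $V$ satisfy the same hypotheses as $V$. Let $l\ge0$ be an integer and $k=|\beta|+l\ge1$. Applying the inequality $k$ times with $\varepsilon=d/(2k)$, we get
\[
\|\partial_{x'}^\beta V\|_{d/2}\le(Ck/d)^k\,|s|^{-l/2}\,\|V\|_{L^2(\R^3)}.
\]
The same holds, with another constant, when $d/2$ is replaced by any $t<d$. In the slab $0<x_3<d$ we have
\[
\partial_3^2V=s\sigma_0V-\Delta_{x'}V .
\]
This gives smoothness up to the surface, and it bounds the traces of $\partial_{x'}^\beta V$ and $\partial_3\partial_{x'}^\beta V$. The choice $l=0$ proves \eqref{analytic}, and the choice $l=4$ proves the last assertion.
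\end{proof}

\subsection{From the impedance to the fields}

\begin{proof}[Proof of Proposition \ref{ucp}]
Fix a polarization and a large real $s$. Let a hat denote the unitary Fourier transform in $x'$. In the air, $K$ is square integrable, curl free and divergence free. Hence $\widehat K(\xi,x_3)=e^{|\xi|x_3}\widehat K(\xi,0)$ for $x_3<0$, and on the surface
\[
|\xi|\widehat K_T=i\xi\widehat K_3 .
\]
The field $K\in H^1(\R^3)$ has the same trace from both sides. By \eqref{system}, on the surface we also have $i\xi_1\widehat F_2-i\xi_2\widehat F_1=-s\widehat K_3$. Plancherel's theorem gives
\[
\int_{\R^2}JF_T\cdot K_T\,dx'=\int_{\R^2}\big(i\xi_1\widehat F_2-i\xi_2\widehat F_1\big)\frac{\overline{\widehat K_3}}{|\xi|}\,d\xi=-s\int_{\R^2}\frac{|\widehat K_3|^2}{|\xi|}\,d\xi\le0 .
\]
On the other hand, \eqref{same} and \eqref{large} give $JF_T\cdot K_T\ge\frac12\zeta^{(2)}|K_T|^2$ at every point. Therefore $K_T=0$ on the surface, and then $F_T=0$ there by \eqref{same}.

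In a slab $0<x_3<d$ the pair $(F,K)$ solves Maxwell's equations with constant coefficients. Its tangential traces vanish, so its extension by zero to $x_3<0$ solves the same equations. Solutions of these equations are real analytic, and hence $F=K=0$ in the slab. Since $F$ and $K$ are holomorphic in $s$, this is true for all $s\in\mathbb S$.

Let $\mathcal O$ be the component of $\Omega\setminus\operatorname{supp}q$ which contains the slab. Remove from $\mathcal O$ the finitely many lines along which two planes of $\sigma^{(1)}$ meet. The remaining open set is connected. Each of its points is the centre of a ball, contained in it, which a plane divides into two halves with $\sigma^{(1)}$ constant on each.

Suppose that $(F,K)$ vanishes on a non-empty open subset of such a ball. By analyticity it vanishes on one half. It then solves, in the whole ball, the equations with the constant coefficients of the other half, and so it vanishes in the whole ball. By connectedness, $F=K=0$ almost everywhere in $\mathcal O$.
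\end{proof}

\end{document}
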